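\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Bayesian regression with mismatch:\\ uniqueness of the fixed point and finite-sample performance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior mean in high-dimensional regression with gaussian covariates, when the prior and the likelihood used for inference are log-concave but do not match the data. For linear regression with a gaussian prior, Barbier, Chen, Panchenko and S\'aenz found the limiting mean-square error and log-normalizing constant, assuming that a system of fixed point equations has a unique solution. We prove that this assumption always holds, and that the corresponding system has at most one solution for every log-concave prior. We then determine both quantities for generalized linear models with correlated covariates and strongly log-concave priors, which need not be smooth or of product form. For smooth likelihoods our formulas hold at finite size, with an error of the optimal order $N^{-1/2}$. We also obtain the asymptotics for non-smooth likelihoods and, in linear regression, for all log-concave product priors, including that of the Bayesian lasso.
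\end{abstract}

\section{Introduction and set-up}

When the number of samples is proportional to the number of covariates, the error of a regression procedure can often be read off from a few scalar equations. This is well understood for two classes of estimators: $(i)$ the posterior mean computed with the true prior and likelihood \cite{BKMMZ}, and $(ii)$ minimizers of convex costs \cite{DM,EK,TAH,CMW}. The posterior mean of a misspecified model belongs to neither class. It lacks the Nishimori symmetry used for the first, and the min-max structure used for the second.

Barbier, Chen, Panchenko and S\'aenz \cite{BCPS} analyzed this estimator in linear regression with isotropic covariates, gaussian noise, a gaussian prior and a smooth log-concave likelihood. Their theorems are asymptotic, and are conditional on the uniqueness of the solution of the replica symmetric equations, which they verify for the quadratic loss. Here we prove uniqueness in general, obtain sharp rates, and extend the result to a much larger class of models.

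\subsection{The model}
Let $M,N\ge1$ and $\alpha=M/N$. Let $G$ be an $M\times N$ matrix of independent standard gaussians, $\bar G=N^{-1/2}G$, and let $\Sigma$ be a positive definite $N\times N$ matrix. Put $S_k(x)=(\bar G\Sigma^{1/2}x)_k$. Given a deterministic $x^*\in\R^N$, the responses are
\[
y_k=\varphi\big(S_k(x^*),\epsilon_k\big),\qquad k\le M,
\]
where $\varphi$ is measurable and the $\epsilon_k$ are i.i.d.\ and independent of $G$. The statistician sees the data $\mathcal D=(y,\bar G\Sigma^{1/2})$, and chooses a log-concave prior density $\Pi$ and a log-likelihood $L(s,y)$ concave in $s$. No relation between $(\Pi,L)$ and $(x^*,\varphi)$ is assumed. The posterior and its mean are
\begin{equation}\label{post}
P(dx\mid\mathcal D)=\frac1{Z(\mathcal D)}\exp\Big(\sum_{k\le M}L\big(S_k(x),y_k\big)\Big)\Pi(dx),\qquad \hat x=\int x\,P(dx\mid\mathcal D).
\end{equation}
By \emph{linear regression} we mean the case $\varphi(s,\epsilon)=s+\epsilon$ and $L(s,y)=\psi(s-y)$.

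\subsection{Main results and contributions}
We associate to \eqref{post} six scalar equations, \eqref{eq1}--\eqref{eq2} below, which reduce to the four equations of \cite{BCPS} in their setting. There are three contributions.

First, the equations have at most one solution, for every $\alpha>0$ and every log-concave prior (Theorem~\ref{thm:unique}). In particular the theorems of \cite{BCPS} hold unconditionally. This also proves uniqueness for the equations of the Shcherbina-Tirozzi (ST) model. As recalled in \cite{CCM}, that question is part of Talagrand's Research Problem 3.2.13 in \cite{Tal}.

Second, for a strongly log-concave prior a solution $p$ exists, and for a smooth likelihood
\[
\E\Big|\frac1N\ln Z(\mathcal D)-F(p)\Big|^2+\E\Big|\frac1N\|\hat x-x^*\|^2-\mathrm{mse}(p)\Big|^2\le\frac KN,
\]
with explicit $F$ and $\mathrm{mse}$ (Theorem~\ref{thm:reg}). The order $1/N$ is sharp. Moreover, the law of finitely many posterior samples, averaged over the data, is within \emph{bounded} Wasserstein distance of the corresponding law in a gaussian sequence model (Theorem~\ref{thm:overlap}).

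Third, the formulas remain asymptotically valid for non-smooth likelihoods. In isotropic linear regression with a smooth, strongly log-concave likelihood, they hold for every log-concave i.i.d.\ prior (Theorem~\ref{thm:lasso}), which gives the error of the Bayesian lasso. We claim no rate in these two cases. Gaussian covariates and log-concavity are needed throughout.

Uniqueness comes from an inequality between the means and variances of two gaussian tilts of a log-concave function (Proposition~\ref{prop:mono}). We apply it once to the prior and once to the likelihood, and the two resulting bounds point in opposite directions. The rates come from an interpolation along which the mean overlaps obey a linear differential inequality. No cavity argument is used.

\subsection{Related works}
The underlying spin glass was studied by Shcherbina and Tirozzi \cite{ST} and by Talagrand \cite[Chapter 3]{Tal}. Apart from \cite{BCPS}, the closest results are the following. Camilli, Contucci and Mingione \cite{CCM} give a max-min formula for the limiting free energy of the ST model, with a gaussian prior and a smooth Lipschitz potential, and prove convergence of the overlaps for $\alpha<10$. They neither assume nor prove uniqueness. Camilli, Contucci, Gerace and Mingione \cite{CCGM} find the limiting free energy of gaussian-mixture classification with smooth, quadratically confined product priors, and deduce training and test errors under hypotheses on the optimizers. S\'aenz and Sur \cite{SS} describe limiting posterior marginals in generalized linear models with isotropic covariates and smooth, strongly log-concave product priors. Fan, Ko, Loureiro, Lu and Shen \cite{FKLLS} reach replica symmetric equations for the linear model through Langevin dynamics. For free energies of perceptrons without concavity, see \cite{OAI,CM}.

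Several of our tools are borrowed. Concentration of overlaps through log-concavity goes back to \cite{ST,Tal}, and interpolations like ours appear in \cite{Tal,BKMMZ,CCM}. Proposition~\ref{prop:mono} is a non-centered counterpart of the (B)-theorem of Cordero-Erausquelin, Fradelizi and Maurey \cite{CFM}, and starts from their improved Poincar\'e inequality. For M-estimators, fixed point equations have been studied through convexity in a Hilbert space; see, e.g., \cite{BK}. The coordinatewise use of Bochner's formula in Lemma~\ref{lem:cov} is an idea of Helffer; see \cite{Led}.

\subsection{Organization}
Section~\ref{sec:ST} rewrites the posterior as a spin glass, and Section~\ref{sec:main} states the results. Section~\ref{sec:conc} contains the concentration estimates. Section~\ref{sec:fp} treats the fixed point equations, and Section~\ref{sec:interp} carries out the interpolation. The results on regression are proved in Section~\ref{sec:reg}.

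\section{Connection to the Shcherbina-Tirozzi model}\label{sec:ST}

We use the following generalization of the ST model. Let $\pi$ be a log-concave probability density on $\R^N$, and let $v\in\R^N$ satisfy $\|v\|^2\in\{0,N\}$. Let $u:\R\to\R$ be a random concave function and $w$ a standard gaussian variable, possibly dependent. Let $(u_k,w_k)_{k\le M}$ be independent copies of $(u,w)$, independent of $G$. With $\sm(\sigma)=v\cdot\sigma/N$ and $\sigma_\perp=\sigma-\sm(\sigma)v$, the \emph{Hamiltonian} and the \emph{free energy} are
\[
H_N(\sigma)=\sum_{k\le M}u_k\big((\bar G\sigma_\perp)_k+\sm(\sigma)w_k\big),\qquad F_N=\frac1N\ln\int e^{H_N}d\pi .
\]
We write $\la\,\cdot\,\ra$ for the average over \emph{replicas} $\sigma^1,\sigma^2,\dots$, which are independent samples from the Gibbs measure proportional to $e^{H_N}\pi$. The \emph{overlaps} are
\[
R_{\ell,\ell'}=\frac{\sigma_\perp^\ell\cdot\sigma_\perp^{\ell'}}N,\qquad M_\ell=\sm(\sigma^\ell).
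\]

Let $\gamma=x^*\cdot\Sigma x^*/N$. There are two ways to put \eqref{post} in this form. In both, $\pi$ is the law of $\sigma$ under $\Pi$, and $F_N$ corresponds to $N^{-1}\ln Z(\mathcal D)$.
\begin{enumerate}
\item[(a)] In general, take $\sigma=\Sigma^{1/2}x$ and write $\Sigma^{1/2}x^*=\sqrt\gamma\,v$ with $\|v\|^2=N$. Set $w_k=(\bar Gv)_k$ and $u_k=L(\cdot,\varphi(\sqrt\gamma\,w_k,\epsilon_k))$. Then $S_k(x)=(\bar G\sigma_\perp)_k+\sm(\sigma)w_k$. The restriction of $G$ to $v^\perp$ is independent of $(u_k,w_k)_{k\le M}$, so the two models have the same law.
\item[(b)] In linear regression, one may instead take $\sigma=\Sigma^{1/2}(x-x^*)$, $v=0$ and $u_k=\psi(\cdot-\epsilon_k)$, with the $w_k$ independent of everything else.
\end{enumerate}

\section{Main results}\label{sec:main}

A density is $c$-\emph{strongly log-concave} if its product with $e^{c\|x\|^2/2}$ is log-concave. It may vanish outside a convex set. Fix $d\ge1$. The letter $K$ denotes constants that depend only on $d$, and on the number of replicas or the order of a moment when these appear.

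\begin{assumption}[Growth condition]\label{A1}
We have $\alpha\le d$. There is a random variable $\Gamma=\Gamma(u)\ge0$ such that $|u'(s)|\le\Gamma+d|s|$ for almost every $s$, and $\E\Gamma^{16}+\E u(0)^2\le d$.
\end{assumption}

\begin{assumption}[Confinement]\label{A2}
The density $\pi$ is $d^{-1}$-strongly log-concave, $\int\|\sigma\|^2d\pi\le dN$, and at least one of the following holds.
\begin{enumerate}
\item[(S)] Almost surely $u\in C^4$ and $|u''|,|u'''|,|u^{(4)}|\le d$.
\item[(D)] The density satisfies $\|\pi\|_\infty\le e^{dN}$.
\end{enumerate}
\end{assumption}

\begin{remark}
Condition (D) only excludes very concentrated priors, and asks for no smoothness of $u$. The bound on $u(0)$ is no restriction for estimation, since subtracting $L(0,y)$ from $L$ does not change the posterior. Thus a Lipschitz log-likelihood allows any noise distribution.
\end{remark}

Let $z,\xi\in\R$ and $h\in\R^N$ be standard gaussian and independent of each other and of everything else. For $p=(q,\delta,m,r,a,\lambda)\in\R^6$ with $q,r,a\ge0$ and $\delta>0$, define
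\begin{gather*}
T_\delta u(s)=\ln\E_\xi\exp u(s+\sqrt\delta\,\xi),\qquad \omega=mw+\sqrt q\,z,\\
H_p(\sigma)=(\sqrt r\,h+\lambda v)\cdot(\sigma-mv)-\frac a2\|\sigma-mv\|^2 .
\end{gather*}
Let $\la\,\cdot\,\ra_p$ be the average over replicas from the probability measure $\mu_p$ proportional to $e^{H_p}\pi$. For $a>0$ this is the posterior of a gaussian sequence model with prior $\pi$. The replica symmetric functional is
\[
F(p)=\alpha\E\,T_\delta u(\omega)+\frac1N\E\ln\int e^{H_p}d\pi+\frac{a(q+\delta)-r\delta}2,
\]
and the fixed point equations are
\begin{align}
q&=\frac1N\E\|\la\sigma\ra_p-mv\|^2,&\delta&=\frac1N\E\big\la\|\sigma-\la\sigma\ra_p\|^2\big\ra_p,&m&=\frac1N\E\,v\cdot\la\sigma\ra_p,\label{eq1}\\
r&=\alpha\E(T_\delta u)'(\omega)^2,&a&=-\alpha\E(T_\delta u)''(\omega),&\lambda&=\alpha\E\,w(T_\delta u)'(\omega).\label{eq2}
\end{align}
For $p$ to be a solution, $\mu_p$ must of course be well defined. In representation (b), $m=\lambda=0$.

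\begin{theorem}[Uniqueness of the fixed point]\label{thm:unique}
Let Assumption~\ref{A1} hold, where $\alpha>0$ may be any real number.
\begin{enumerate}
\item[(i)] For every log-concave probability density $\pi$, the system \eqref{eq1}--\eqref{eq2} has at most one solution. This remains true if $(\pi,v)$ is random and independent of $h$, with $\E\|v\|^2\in\{0,N\}$.
\item[(ii)] Under Assumption~\ref{A2} a solution exists, and its coordinates are bounded by $K$. Under (D), also $\delta\ge1/K$.
\end{enumerate}
\end{theorem}

The case $N=1$ with random $(\pi,v)$ covers the limiting equations for product priors. In the next three theorems, $p$ is the unique solution. Under (S) we set $\eta_N=K/N$. Under (D), $\eta_N$ denotes a sequence tending to zero that depends only on $d$ and on the number of replicas.

\begin{theorem}[Free energy of the ST model]\label{thm:free}
Under Assumptions~\ref{A1} and~\ref{A2},
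\[
|\E F_N-F(p)|\le\eta_N\qquad\text{and}\qquad\E|F_N-F(p)|^2\le\eta_N .
\]
\end{theorem}

\begin{theorem}[Overlaps and other observables]\label{thm:overlap}
Under Assumptions~\ref{A1} and~\ref{A2}, let $f$ be a $C^1$ function of $\vec\sigma=(\sigma^1,\dots,\sigma^n)$ with $\|\nabla f(\vec\sigma)\|\le(\sqrt N+\|\vec\sigma\|)/N$. Then
\[
\E\big\la|f-\E\la f\ra_p|^2\big\ra\le\eta_N .
\]
Moreover, $\E\la(R_{1,2}-q)^2+(R_{1,1}-q-\delta)^2+(M_1-m)^2\ra\le\eta_N$.
\end{theorem}

Under (S), apply this to $N^{-1/2}$ times a $1$-Lipschitz function. It shows that the laws of $\vec\sigma$ under $\E\la\,\cdot\,\ra$ and $\E\la\,\cdot\,\ra_p$ are at $W_1$ distance at most $K$, for the unnormalized Euclidean norm.

\begin{theorem}[Free energy and mean-square error in mismatched regression]\label{thm:reg}
Suppose that $\|x^*\|^2\le dN$, that the eigenvalues of $\Sigma$ lie in $[1/d,d]$, and that the model given by (a) or (b) satisfies Assumptions~\ref{A1} and~\ref{A2}. Then
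\[
\E\Big|\frac1N\ln Z(\mathcal D)-F(p)\Big|^2+\E\Big|\frac1N\|\hat x-x^*\|^2-\mathrm{mse}(p)\Big|^2\le\eta_N,
\]
where $\mathrm{mse}(p)$ equals $N^{-1}\E\|\Sigma^{-1/2}\la\sigma\ra_p-x^*\|^2$ in case (a) and $N^{-1}\E\|\Sigma^{-1/2}\la\sigma\ra_p\|^2$ in case (b). For $\Sigma=\mathrm{Id}$ these are $q+(m-\sqrt\gamma)^2$ and $q$, respectively.
\end{theorem}

The last theorem does not require the prior to be strongly log-concave.

\begin{theorem}[All log-concave product priors]\label{thm:lasso}
Consider linear regression with $\Sigma=\mathrm{Id}$, $M/N\to\alpha\in(0,\infty)$, and a fixed noise law with $\E\epsilon_1^{16}<\infty$. Let $\psi\in C^4$ satisfy $-d\le\psi''\le-1/d$ and $|\psi'''|,|\psi^{(4)}|\le d$. Let $\Pi=\Pi_0^{\otimes N}$, where $\Pi_0$ is any log-concave probability density on $\R$. Suppose that the empirical law of the coordinates of $x^*$ converges in $W_2$ to the law of a random variable $X^*$.

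Consider \eqref{eq1}--\eqref{eq2} in dimension one, with $v=0$, $u=\psi(\cdot-\epsilon_1)$ independent of $w$, and $\pi=\Pi_0(\cdot+X^*)$. This system has a unique solution $p$, and in probability
\[
\frac1N\ln Z(\mathcal D)\to F(p),\qquad\frac1N\|\hat x-x^*\|^2\to q .
\]
\end{theorem}

\begin{example}[Gaussian prior]
Take $\Sigma=\mathrm{Id}$ and $\Pi\propto e^{-\kappa\|x\|^2}$ in (b). Then \eqref{eq1} reads
\[
\delta=\frac1{2\kappa+a},\qquad q=(r+4\kappa^2\gamma)\,\delta^2 .
\]
For gaussian noise, the substitution $\rho=q+\delta$, $\bar r=r-a$ turns \eqref{eq1}--\eqref{eq2} into the system of \cite{BCPS}, with external field $2\kappa\sqrt\gamma$. Their growth condition implies Assumption~\ref{A1} and (S). Hence their system always has exactly one solution with $0\le q<\rho$. For zero noise one obtains Talagrand's equations, in the form \cite[(2.9)--(2.10)]{CCM}.
\end{example}

\begin{example}[Other models]
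The logistic and probit log-likelihoods satisfy (S), whatever rule generated the labels. The Huber, absolute, quantile and hinge losses are covered under (D). Assumption~\ref{A2} allows correlated gaussian priors, the elastic net, and group or fused penalties with a ridge term. Theorem~\ref{thm:lasso} covers Laplace, exponential and uniform priors.
\end{example}

\begin{example}[Sharpness]
Take $u(s)=s$, $v=0$ and $\pi$ standard gaussian. Then $2F_N=\la R_{1,2}\ra$ has the law of $\alpha\chi_N^2/N$, with variance $2\alpha^2/N$. So the order of the mean-square bounds under (S) cannot be improved.
\end{example}

\section{Concentration}\label{sec:conc}

\subsection{Strongly log-concave measures}
We use the following standard facts about a $c$-strongly log-concave probability measure $\mu$; see \cite{BL}. It satisfies the Poincar\'e inequality $\Var_\mu f\le c^{-1}\int\|\nabla f\|^2d\mu$, and therefore, for $k\ge2$,
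\begin{equation}\label{poinc}
\Big\|f-\int f\,d\mu\Big\|_{L^k(\mu)}\le Kc^{-1/2}\|\nabla f\|_{L^k(\mu)} .
\end{equation}
It also satisfies the transport and log-Sobolev inequalities: for a probability measure $\mu'$,
\begin{equation}\label{T2}
\frac c2W_2(\mu',\mu)^2\le\KL(\mu'|\mu)\le\frac1{2c}\int\Big\|\nabla\ln\frac{d\mu'}{d\mu}\Big\|^2d\mu' .
\end{equation}

Given $u$, $\delta>0$ and $s\in\R$, let $S$ have density proportional to $\exp(u(S)-(S-s)^2/2\delta)$, and write $[\,\cdot\,]$ for its expectation.

\begin{lemma}\label{lem:scalar}
Under Assumption~\ref{A1},
\begin{equation}\label{Tder}
(T_\delta u)'(s)=[u'(S)]=\frac{[S]-s}\delta,\qquad (T_\delta u)''(s)=\frac{\Cov(S,u'(S))}\delta=\frac{\Var S-\delta}{\delta^2}.
\end{equation}
We have $-1/\delta<(T_\delta u)''\le0$, and the second inequality is strict unless $u$ is affine. Under (S), $(T_\delta u)''\ge-d$. For $j=3,4$, $|(T_\delta u)^{(j)}|\le K\delta^{-j/2}$. Finally, for $\delta\le d$,
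\begin{equation}\label{Tgrowth}
[S^2+u'(S)^2]+|T_\delta u(s)-u(0)|\le K(1+\Gamma+|s|)^2 .
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{Tder}, differentiate either factor of the gaussian convolution. The covariance is nonpositive because $u'$ is nonincreasing, and it is negative if $u'$ is not constant. Under (S), $(T_\delta u)''=[u''(S)]+\Var u'(S)\ge-d$.

The law of $S$ is $\delta^{-1}$-strongly log-concave. For $j=3,4$ its $j$th cumulant equals $\delta^j(T_\delta u)^{(j)}(s)$, and is bounded by $K\delta^{j/2}$ by \eqref{poinc}. By \eqref{T2}, the $W_2$ distance between $S$ and $s+\sqrt\delta\xi$ is at most $\delta\|u'(s+\sqrt\delta\xi)\|_{L^2}$. This bounds $[S^2]$, hence $[u'(S)^2]$. Jensen's inequality gives $\E_\xi u(s+\sqrt\delta\xi)\le T_\delta u(s)\le[u(S)]$, which completes \eqref{Tgrowth}.
\end{proof}

\subsection{Control of the self-overlap}
For the rest of this section, Assumptions~\ref{A1} and~\ref{A2} hold and the coordinates of $p$ are bounded by $K$. Now let $z\in\R^M$ be standard gaussian, $\bw=(w_k)_{k\le M}$, and $U(S)=\sum_ku_k(S_k)$. For $\sx=(\sigma,\xi)\in\R^N\times\R^M$ and $t\in[0,1]$, put
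\begin{align}
S_t(\sx)&=\sqrt t\,\bar G\sigma_\perp+\big(t\,\sm(\sigma)+(1-t)m\big)\bw+\sqrt{(1-t)q}\,z+\sqrt{(1-t)\delta}\,\xi,\label{St}\\
H_t(\sx)&=U(S_t(\sx))+\sqrt{(1-t)r}\,h\cdot(\sigma-mv)+(1-t)\Big(\lambda v\cdot(\sigma-mv)-\frac a2\|\sigma-mv\|^2\Big).\notag
\end{align}
Let $\bar\pi=\pi\otimes\mathcal N(0,\mathrm{Id}_M)$ and $Z_t=\int e^{H_t}d\bar\pi$. Let $\la\,\cdot\,\ra_t$ be the average over replicas from $e^{H_t}\bar\pi/Z_t$. This measure is $d^{-1}$-strongly log-concave, since $H_t$ is concave. Its $\sigma$-marginal is the Gibbs measure at $t=1$ and $\mu_p$ at $t=0$. Define
\[
\Lambda=1+\|\bar G\|_{op}+\frac{\|\bw\|+\|z\|+\|h\|}{\sqrt N},\qquad \Theta^2=1+\frac1N\sum_{k\le M}(\Gamma_k^2+w_k^2).
\]
All moments of $\Lambda$ are bounded \cite[Corollary 5.35]{Ver}, and $\E\Theta^{16}\le K$.

\begin{lemma}\label{lem:mom}
For all $t$ and $k$, we have $\la\|\sx\|^k\ra_t\le K(\Lambda^2\Theta\sqrt N)^k$ and $|\ln Z_t-U(0)|\le K\Lambda^6\Theta^2N$.
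\end{lemma}

\begin{proof}
The linear part of $S_t$ has norm at most $K\Lambda$, and $\|S_t(0)\|\le K\Lambda\sqrt N$. Since $\|\nabla U(S)\|\le\Theta\sqrt N+d\|S\|$, we get
\[
\|\nabla H_t(\sx)\|\le K\Lambda^2(\Theta\sqrt N+\|\sx\|),\qquad|H_t(\sx)-U(0)|\le K\Lambda^2(\Theta^2N+\|\sx\|^2).
\]
Use \eqref{T2} with $\mu=e^{H_t}\bar\pi/Z_t$ and $\mu'=\bar\pi$. It gives $W_2(\mu',\mu)\le K\Lambda^2\Theta\sqrt N$, which proves the first claim for $k=2$. Higher moments follow from \eqref{poinc}. The second claim follows from $\int H_t\,d\bar\pi\le\ln Z_t\le\la H_t\ra_t$.
\end{proof}

\subsection{Concentration of the overlaps and the free energy}
Let $\Omega=\{\Theta^2\le\E\Theta^2+1\}$. The fourth moment bound for a centered independent sum gives
\begin{equation}\label{bad}
\mathbb P(\Omega^c)\le K/N^2 .
\end{equation}
Fix a realization of $(u_k,w_k)_{k\le M}$ in $\Omega$. Let $\E'$ be the expectation in $(G,z,h)$, and $\nu_t(\cdot)=\E'\la\,\cdot\,\ra_t$. For a function $X$ of the disorder and of finitely many replicas, write $X\lesssim c$ if
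\[
|X|\le Kc\Big(\Lambda+N^{-1/2}\sum_\ell\|\sx^\ell\|\Big)^K .
\]
By Lemma~\ref{lem:mom}, this implies $\|X\|_{L^k(\nu_t)}\le Kc$ for every $k$.

Let $f(\sigma^1,S^1,\dots,\sigma^n,S^n)$ be $C^1$, and $C^2$ in the variables $S^\ell\in\R^M$. Write $\nabla_\ell$ for the gradient in $S^\ell$. We always evaluate $f$ and its derivatives at $S^\ell=S_t(\sx^\ell)$. Call $f$ \emph{admissible} if, uniformly in $t$,
\[
\|\nabla f\|\lesssim N^{-1/2}\qquad\text{and}\qquad\nabla_\ell\cdot\nabla_{\ell'}f\lesssim1\quad\text{for all }\ell,\ell' .
\]
The functions in Theorem~\ref{thm:overlap} are admissible, and so are $R_{\ell,\ell'}$ and $M_\ell$. With $A^\ell=\nabla U(S^\ell)$, define the conjugate overlaps
\[
Q_{\ell,\ell'}=\frac1N\Big(A^\ell\cdot A^{\ell'}+I(\ell=\ell')\sum_{k\le M}u_k''(S_k^\ell)\Big),\qquad B_\ell=\frac{\bw\cdot A^\ell}N .
\]
They are admissible under (S), because $\|A^\ell\|\lesssim\sqrt N$ and $u_k'',u_k''',u_k^{(4)}$ are bounded.

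\begin{proposition}\label{prop:conc}
On $\Omega$, $\E'|F_N-\E'F_N|^2\le K/N$. If (S) holds and $f$ is admissible, then on $\Omega$, for all $t$,
\[
\|f-\nu_t(f)\|_{L^4(\nu_t)}\le KN^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\partial$ be the derivative with respect to $(G,z,h)$ in a direction $(G',z',h')$ of Euclidean norm one. Then
\[
\partial S_t=\sqrt{t/N}\,G'\sigma_\perp+\sqrt{(1-t)q}\,z',\qquad\partial H_t=\nabla U(S_t)\cdot\partial S_t+\sqrt{(1-t)r}\,h'\cdot(\sigma-mv).
\]
Thus $\|\partial S_t\|\lesssim1$ and $\partial H_t\lesssim\sqrt N$, uniformly in the direction. The first claim follows from the gaussian Poincar\'e inequality.

The gradient of $f$ in $(\sx^\ell)_{\ell\le n}$ has norm $\lesssim N^{-1/2}$. So \eqref{poinc} gives $\|f-\la f\ra_t\|_{L^4(\nu_t)}\le KN^{-1/2}$. Next, the linear part of $\sx\mapsto\partial S_t$ has norm at most $N^{-1/2}$, and $\|\nabla^2U\|_{op}\le d$. Therefore $\|\nabla_\sx\partial H_t\|\lesssim1$. Now
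\[
\partial\la f\ra_t=\la\partial f\ra_t+\sum_{\ell\le n}\Cov_t\big(f,\partial H_t(\sx^\ell)\big),
\]
where $\Cov_t$ is the covariance under $\la\,\cdot\,\ra_t$. We have $\partial f\lesssim N^{-1/2}$, and we bound the covariances by the Cauchy-Schwarz and Poincar\'e inequalities. This gives $|\partial\la f\ra_t|\le K\Lambda^KN^{-1/2}$ in every direction. Applying \eqref{poinc} to the gaussian vector $(G,z,h)$ finishes the proof.
\end{proof}

\section{Fixed point equations}\label{sec:fp}

\subsection{A monotonicity inequality}
Let $\varrho$ be a log-concave function on $\R^n$ that is not almost everywhere zero. For $\theta\in\R^n$ and $c>0$, let $\mu$ be the probability density proportional to $e^{\theta\cdot x-c\|x\|^2/2}\varrho(x)$. Set
\[
\bar x=\int x\,d\mu,\qquad y=x-\bar x,\qquad D=\int\|y\|^2d\mu,\qquad g=\theta-c\bar x .
\]

We recall two identities for a probability density $e^{-\Phi}$ with $\Phi\in C^2(\R^n)$ convex, and its generator $\mathcal L=\nabla\cdot\nabla-\nabla\Phi\cdot\nabla$; see \cite{CFM}. With all integrals taken against $e^{-\Phi}$,
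\begin{equation}\label{bochner}
\int(\mathcal L\chi)^2=\int\big(\|\nabla^2\chi\|_{HS}^2+\nabla\chi\cdot\nabla^2\Phi\,\nabla\chi\big),\qquad \Var\phi=\sup_{\chi}\int\big(2\nabla\phi\cdot\nabla\chi-(\mathcal L\chi)^2\big),
\end{equation}
where $\chi\in C_c^\infty$. The first is Bochner's formula. The second holds because the functions $\mathcal L\chi$ are dense among the centered functions in $L^2$.

\begin{lemma}\label{lem:CFM}
Suppose that $\varrho$ is integrable. For every nonzero $(\zeta,k)\in\R^n\times\R$,
\[
\Var_\mu\big(\zeta\cdot y+k\|y\|^2\big)<\frac{\|\zeta\|^2+2k^2D}c .
\]
\end{lemma}

\begin{proof}
The non-strict inequality follows the argument of \cite{CFM}. Suppose first that $\mu$ is smooth and positive. Write $\Var_\mu\nabla\chi$ for the sum of the variances of the $\partial_i\chi$. Bochner's formula and the Poincar\'e inequality for each $\partial_i\chi$ give
\[
\int(\mathcal L\chi)^2d\mu\ge c\Big\|\int\nabla\chi\,d\mu\Big\|^2+2c\Var_\mu\nabla\chi .
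\]
The second identity in \eqref{bochner} then yields
\begin{equation}\label{Qform}
\mathcal Q(\phi):=\frac1c\Big\|\int\nabla\phi\,d\mu\Big\|^2+\frac1{2c}\Var_\mu\nabla\phi-\Var_\mu\phi\ge0
\end{equation}
whenever $\phi$ is a polynomial plus a function in $C_c^\infty$. For general $\mu$, apply this to $\mu*\mathcal N(0,\tau\,\mathrm{Id})$, which is $(c^{-1}+\tau)^{-1}$-strongly log-concave, and let $\tau\downarrow0$.

It remains to exclude $\mathcal Q(\phi)=0$ for $\phi=\zeta\cdot y+k\|y\|^2$. In that case $\phi$ lies in the kernel of the nonnegative form \eqref{Qform}, so
\[
c\int(\phi-kD)\chi\,d\mu=\int(\zeta+ky)\cdot\nabla\chi\,d\mu\qquad\text{for all }\chi\in C_c^\infty .
\]
The density $\mu$ is proportional to $e^{-c\|y\|^2/2}\tilde\varrho$, where $\tilde\varrho=e^{g\cdot x}\varrho$. So the last identity says that, as distributions,
\[
(\zeta+ky)\cdot\nabla\tilde\varrho=k(cD-n)\,\tilde\varrho .
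\]
If $k=0$, then $\tilde\varrho$ is constant in the direction $\zeta$, which contradicts the integrability of $\varrho$. This proves the lemma for $k=0$, and summing over a basis gives $cD<n$. If $k\ne0$, then $\tilde\varrho$ is homogeneous of the negative degree $cD-n$ about the point $y=-\zeta/k$. This is impossible, since $\tilde\varrho$ is locally bounded and not almost everywhere zero.
\end{proof}

For quantities indexed by $i=0,1$, we write $\Delta X=X_1-X_0$.

\begin{proposition}\label{prop:mono}
For any two parameters $(\theta_0,c_0)$ and $(\theta_1,c_1)$,
\begin{equation}\label{mono}
\Delta g\cdot\Delta\bar x\ge\frac12\,\Delta(cD)\,\Delta\ln D .
\end{equation}
If $\varrho$ is integrable and the parameters are distinct, the inequality is strict.
\end{proposition}

\begin{proof}
It is enough to treat integrable $\varrho$. Indeed, one can replace $\varrho$ by $e^{-\tau\|x\|^2/2}\varrho$ and $c_i$ by $c_i-\tau$, which leaves the two measures unchanged, and let $\tau\downarrow0$. So assume $\int\varrho=1$.

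\emph{Step 1: the infinitesimal inequality.} Consider a smooth curve of parameters with nonzero velocity $(\theta',c')$, and let $f=\theta'\cdot x-c'\|x\|^2/2$. Then $\bar x'=\Cov_\mu(f,y)$ and $D'=\Cov_\mu(f,\|y\|^2)$. Up to a constant, $f=(g'+c\bar x')\cdot y-c'\|y\|^2/2$. Hence
\begin{equation}\label{varf}
0<\Var_\mu f=g'\cdot\bar x'+c\|\bar x'\|^2-\tfrac12c'D' .
\end{equation}
In particular $(\bar x',D')\ne0$. Take $\phi=\zeta\cdot y+k\|y\|^2$ with $\zeta=c\bar x'$ and $k=cD'/(2D)$. By Lemma~\ref{lem:CFM},
\[
\Var_\mu f\ge2\Cov_\mu(f,\phi)-\Var_\mu\phi>c\|\bar x'\|^2+\frac{c(D')^2}{2D}.
\]
Combined with \eqref{varf}, this gives
\begin{equation}\label{local}
g'\cdot\bar x'>\tfrac12(cD)'(\ln D)' .
\end{equation}

\emph{Step 2: a change of coordinates.} Let $\mathcal O$ be the interior of the support of $\varrho$. We claim that $(\theta,c)\mapsto(\bar x,cD)$ is a diffeomorphism onto the convex set $\mathcal O\times(0,n)$.

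For fixed $c$ we have an exponential family whose Laplace transform is finite everywhere, so $\theta\mapsto\bar x$ is a diffeomorphism onto $\mathcal O$. Thus $(\bar x,c)$ are smooth coordinates. Fix $\bar x$ and let $c$ increase at unit speed. Then $D'<0$ by \eqref{varf}, so $(cD)'>0$ by \eqref{local}.

To find the range of $cD$, let $E(c)=\KL(\mu|\varrho)+cD/2$. The derivative of the first term is $\Cov_\mu(f,g\cdot y-c\|y\|^2/2)=-cD'/2$, so
\[
\frac{dE}{d\ln c}=\frac{cD}2 .
\]
Since $E\ge0$, we must have $cD\to0$ as $c\downarrow0$. By the Gibbs variational principle and the boundedness of $\varrho$,
\[
E(c)\ge-\ln\int e^{-c\|x-\bar x\|^2/2}\varrho(x)\,dx\ge\frac n2\ln c-C
\]
with $C$ independent of $c$. As $cD<n$, this forces $cD\to n$ when $c\to\infty$. The claim follows.

\emph{Step 3.} Join the two parameters by the curve, indexed by $[0,1]$, along which $(\bar x,cD)$ is affine. Then $\bar x'=\Delta\bar x$ and $(cD)'=\Delta(cD)$ are constant. Integrating \eqref{local} gives \eqref{mono} with strict inequality.
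\end{proof}

We need an averaged form. Let $\varrho,\theta_0,\theta_1$ be random, with $c_0,c_1$ deterministic and $g_i,\bar x_i$ square integrable. Twice the right side of \eqref{mono} equals $c_1D_1\ln(D_1/D_0)+c_0D_0\ln(D_0/D_1)$, which is convex in $(D_0,D_1)$. By Jensen's inequality,
\begin{equation}\label{monoE}
\E\,\Delta g\cdot\Delta\bar x\ge\frac12\,\Delta(c\,\E D)\,\Delta\ln\E D .
\end{equation}
For integrable $\varrho$, equality forces $(\theta_0,c_0)=(\theta_1,c_1)$ almost surely.

\subsection{Proof of Theorem~\ref{thm:unique}(i)}
Given a solution $p$, put $X=\la\sigma\ra_p-mv$ and $Y=(T_\delta u)'(\omega)$. The equations and gaussian integration by parts give
\begin{equation}\label{pair}
\begin{aligned}
\E\|X\|^2&=Nq,&\E\,h\cdot X&=N\delta\sqrt r,&\E\,v\cdot X&=0,\\
\alpha\E Y^2&=r,&\alpha\E\,zY&=-a\sqrt q,&\alpha\E\,wY&=\lambda .
\end{aligned}
\end{equation}
If $u$ is almost surely affine, then \eqref{eq2} gives $a=0$ and determines $r$ and $\lambda$. These determine $\mu_p$, and hence $p$. Otherwise every solution has $a>0$, by Lemma~\ref{lem:scalar}. Let $p_0,p_1$ be two solutions, and set $b_i=a_i\delta_i$ and
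\[
\Xi=\Delta\sqrt r\;\Delta(\delta\sqrt r)+\Delta\lambda\,\Delta m-\Delta\sqrt q\;\Delta(a\sqrt q).
\]

First apply \eqref{monoE} to the measures $\mu_{p_i}$. Here $\varrho=\pi$, $c=a$, $\E D=N\delta$, and
\begin{equation}\label{gx}
\bar x=X+mv,\qquad g=\sqrt r\,h+\lambda v-aX .
\end{equation}
Since $\E X_0\cdot X_1\le N\sqrt{q_0q_1}$, we have $\E\Delta(aX)\cdot\Delta X\ge N\Delta(a\sqrt q)\Delta\sqrt q$. Expanding with \eqref{pair}, and noting that $m_0=m_1=0$ if $v=0$, we obtain
\begin{equation}\label{side1}
\Xi\ge\frac1N\E\,\Delta g\cdot\Delta\bar x\ge\frac12\Delta b\,\Delta\ln\delta .
\end{equation}

Next apply \eqref{monoE} in dimension one, with $\varrho=e^u$, $c=1/\delta$ and $\theta=\omega/\delta$. By \eqref{Tder}, now $\bar x=\omega+\delta Y$, $g=-Y$ and $\alpha\E D=\delta(\alpha-b)$. In particular $b_i<\alpha$. Since $\alpha\E Y_0Y_1\le\sqrt{r_0r_1}$, we have $\alpha\E\Delta Y\Delta(\delta Y)\ge\Delta\sqrt r\,\Delta(\delta\sqrt r)$. Using \eqref{pair} again,
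\begin{equation}\label{side2}
-\Xi\ge-\alpha\E\,\Delta Y\,\Delta(\omega+\delta Y)\ge-\frac12\Delta b\,\Delta\ln\delta+\frac12\Delta(\alpha-b)\,\Delta\ln(\alpha-b).
\end{equation}

The last term of \eqref{side2} is nonnegative. So both inequalities in \eqref{side1} are equalities. As $\pi$ is integrable, $\mu_{p_0}=\mu_{p_1}$ almost surely. By \eqref{eq1} the two solutions have the same $(m,q,\delta)$, and by \eqref{eq2} the same $(r,a,\lambda)$. \qed

\subsection{Proof of Theorem~\ref{thm:unique}(ii)}
We first bound an arbitrary solution. The Poincar\'e inequality gives $\delta\le d$. Let $\beta=(q+m^2)^{1/2}$, so that $\beta^2=\E\omega^2=N^{-1}\E\|\la\sigma\ra_p\|^2$. Apply Lemma~\ref{lem:scalar} with $s=\omega$. From \eqref{Tder}, \eqref{Tgrowth}, \eqref{pair} and $\Var S\le\delta$,
\begin{equation}\label{apriori}
\sqrt r+|\lambda|+a\sqrt q+a\sqrt\delta\le K(1+\beta),\qquad a\delta\le\alpha .
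\end{equation}
Take $g,\bar x$ as in \eqref{gx}. Concavity gives $su'(s)\le\Gamma|s|$, so \eqref{pair}, \eqref{Tder} and \eqref{Tgrowth} yield
\begin{equation}\label{energy}
\frac1N\E\,g\cdot\bar x=r\delta+\lambda m-aq=\alpha\E\,Y[S]=\alpha\E[Su'(S)]+a\delta\le K(1+\beta).
\end{equation}

Let $\bar x_\pi$ and $D_\pi$ be the mean and total variance of $\pi$, so $\|\bar x_\pi\|^2+D_\pi\le dN$. Let $D$ be the total variance of $\mu_p$. Up to a constant, $\ln(d\mu_p/d\pi)=g\cdot\sigma-a\|\sigma-\bar x\|^2/2$. Therefore
\[
\KL(\mu_p|\pi)+\KL(\pi|\mu_p)=g\cdot(\bar x-\bar x_\pi)+\frac a2\big(\|\bar x-\bar x_\pi\|^2+D_\pi-D\big).
\]
By \eqref{T2}, $\KL(\pi|\mu_p)\ge\frac a2\big(\|\bar x-\bar x_\pi\|^2+(\sqrt{D_\pi}-\sqrt D)^2\big)$. Subtracting this, and using \eqref{T2} for $\pi$,
\[
\frac{\|\bar x-\bar x_\pi\|^2}{2d}\le\KL(\mu_p|\pi)\le g\cdot(\bar x-\bar x_\pi)+a\sqrt{DD_\pi}.
\]
We have $|\E\,g\cdot\bar x_\pi|\le N\sqrt d\,(|\lambda|+a\sqrt q)$. So by \eqref{apriori} and \eqref{energy}, the right side has expectation at most $KN(1+\beta)$. The left side has expectation at least $N(\beta-\sqrt d)_+^2/(2d)$. Thus $\beta\le K$ and $\E\KL(\mu_p|\pi)\le KN$. This bounds $q,m,r$ and $\lambda$.

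Gaussians maximize entropy for a given variance, so $\KL(\mu_p|\pi)\ge-\frac N2\ln(KD/N)-\ln\|\pi\|_\infty$. By Jensen's inequality,
\begin{equation}\label{deltalow}
\ln\delta\ge-K-\frac2N\ln\|\pi\|_\infty .
\end{equation}
Under (D) this gives $\delta\ge1/K$, and then $a\le\alpha/\delta\le K$. Under (S), $a\le\alpha d$ by Lemma~\ref{lem:scalar}. In both cases the right side of \eqref{deltalow} is finite, since a log-concave density is bounded.

For existence, define $\mathcal T_\vartheta:\R^3\to\R^3$ for $\vartheta\in[0,1]$ as follows. Given $(q,\ln\delta,m)$, compute $(r,a,\lambda)$ from \eqref{eq2}, with $\vartheta u$ and $\max(q,0)$ in place of $u$ and $q$. This defines a measure $\mu_p$. From it compute by \eqref{eq1} first the new $m$, and then the new $q$ and $\ln\delta$. By dominated convergence, $\mathcal T_\vartheta$ is jointly continuous in $\vartheta$ and its argument. The map $\mathcal T_0$ is constant. The fixed points of $\mathcal T_\vartheta$ are the solutions for $\vartheta u$, which satisfies the same assumptions as $u$. So they lie in a bounded set independent of $\vartheta$. By homotopy invariance of the Brouwer degree, $\mathcal T_1$ has a fixed point. \qed

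\section{Proof of Theorems~\ref{thm:free} and~\ref{thm:overlap}}\label{sec:interp}

We use the interpolation of Section~\ref{sec:conc}, with $p$ the solution given by Theorem~\ref{thm:unique}.

\subsection{The smooth case}
Assume (S). Put $q_{\ell,\ell'}=q+\delta I(\ell=\ell')$ and $r_{\ell,\ell'}=r-aI(\ell=\ell')$. Define the \emph{deviations}
\[
\tilde R_{\ell,\ell'}=R_{\ell,\ell'}-q_{\ell,\ell'},\qquad\tilde Q_{\ell,\ell'}=Q_{\ell,\ell'}-r_{\ell,\ell'},\qquad\tilde M_\ell=M_\ell-m,\qquad\tilde B_\ell=B_\ell-\lambda,
\]
and collect their means in the vector
\[
e(t)=\nu_t\big(\tilde R_{1,1},\tilde R_{1,2},\tilde M_1,\tilde Q_{1,1},\tilde Q_{1,2},\tilde B_1\big)\in\R^6 .
\]
By Proposition~\ref{prop:conc}, on $\Omega$ each deviation is a coordinate of $e(t)$ plus a fluctuation whose $L^4(\nu_t)$ norm is at most $KN^{-1/2}$.

\begin{lemma}\label{lem:deriv}
On $\Omega$, for every admissible $f$ and $t\in(0,1)$,
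\begin{align}
\Big|\frac d{dt}\nu_t(f)\Big|&\le K\big(\|e(t)\|+N^{-1/2}\big),\label{df}\\
\Big|\frac d{dt}\frac{\E'\ln Z_t}N-\frac{a(q+\delta)-r\delta}2\Big|&\le K\big(\|e(t)\|^2+N^{-1}\big).\label{dF}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ depend on $n$ replicas. Let $(c_{\ell,\ell'})$ be the symmetric matrix of size $n+2$ with
\[
c_{\ell,\ell'}=1\ \ (\ell,\ell'\le n),\qquad c_{\ell,n+1}=-n\ \ (\ell\le n+1),\qquad c_{n+1,n+2}=\frac{n(n+1)}2,
\]
and all other entries zero. Its diagonal entries sum to zero, and so do its off-diagonal entries.

Differentiate $\nu_t(f)$, and integrate by parts in $G,z,h$ and in each $\xi^\ell$. Lemma~\ref{lem:mom} justifies both operations. The replicas $n+1$ and $n+2$ arise from the denominator $Z_t^n$. With $\bar U=\sum_{\ell\le n+2}U(S^\ell)$, the result is
\begin{equation}\label{ibp}
\frac d{dt}\nu_t(f)=\sum_{\ell,\ell'\le n+2}c_{\ell,\ell'}\,\nu_t\Big(e^{-\bar U}\mathcal A_{\ell,\ell'}\big(fe^{\bar U}\big)\Big),
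\end{equation}
where
\[
\mathcal A_{\ell,\ell'}=\frac12\tilde R_{\ell,\ell'}\nabla_\ell\cdot\nabla_{\ell'}-\frac N2r_{\ell,\ell'}\big(R_{\ell,\ell'}+\tilde M_\ell\tilde M_{\ell'}\big)+I(\ell=\ell')\tilde M_\ell\big(\bw\cdot\nabla_\ell-N\lambda\big).
\]
The first term appears because the gaussian parts of $S_k^\ell$ and $S_k^{\ell'}$ have covariance $tR_{\ell,\ell'}+(1-t)q_{\ell,\ell'}$. The second comes from the terms of $H_t$ containing $h$ and $a$, since $(\sigma^\ell-mv)\cdot(\sigma^{\ell'}-mv)=N(R_{\ell,\ell'}+\tilde M_\ell\tilde M_{\ell'})$. The third comes from the terms containing $\bw$ and $\lambda$.

We have $\nabla_\ell\cdot\nabla_{\ell'}e^{\bar U}=NQ_{\ell,\ell'}e^{\bar U}$ and $\bw\cdot\nabla_\ell e^{\bar U}=NB_\ell e^{\bar U}$. Hence
\begin{align}
e^{-\bar U}\mathcal A_{\ell,\ell'}(fe^{\bar U})&=Nf\Big(J_{\ell,\ell'}-\frac12q_{\ell,\ell'}r_{\ell,\ell'}\Big)+I(\ell=\ell')\tilde M_\ell\,\bw\cdot\nabla_\ell f\notag\\
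&\quad+\frac12\tilde R_{\ell,\ell'}\big(\nabla_\ell\cdot\nabla_{\ell'}f+A^\ell\cdot\nabla_{\ell'}f+A^{\ell'}\cdot\nabla_\ell f\big),\label{expand}
\end{align}
where
\[
J_{\ell,\ell'}=\frac12\tilde R_{\ell,\ell'}\tilde Q_{\ell,\ell'}-\frac12r_{\ell,\ell'}\tilde M_\ell\tilde M_{\ell'}+I(\ell=\ell')\tilde M_\ell\tilde B_\ell
\]
is a quadratic form in the deviations.

Each term of \eqref{expand} containing a derivative of $f$ is a deviation times a factor $\lesssim1$. So it obeys the bound \eqref{df}. The constants $q_{\ell,\ell'}r_{\ell,\ell'}$ cancel in \eqref{ibp}, by the two zero-sum properties of $(c_{\ell,\ell'})$. What remains is $N\nu_t(fJ)$, with $J=\sum c_{\ell,\ell'}J_{\ell,\ell'}$.

The same properties and the symmetry between replicas give $\nu_t(J)=0$. They also show that, when each deviation is split into its mean and its fluctuation, the products of two means cancel in $J$. Thus
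\[
\|J\|_{L^2(\nu_t)}\le K\big(\|e(t)\|N^{-1/2}+N^{-1}\big).
\]
Since $\nu_t(fJ)=\nu_t((f-\nu_t(f))J)$, Proposition~\ref{prop:conc} and the Cauchy-Schwarz inequality give \eqref{df}.

For $N^{-1}\E'\ln Z_t$, the same integration by parts gives the derivative
\[
\frac1N\nu_t\big(e^{-\bar U}(\mathcal A_{1,1}-\mathcal A_{1,2})e^{\bar U}\big)=\nu_t(J_{1,1}-J_{1,2})-\frac{(q+\delta)(r-a)-qr}2,
\]
and \eqref{dF} follows.
\end{proof}

The six overlaps are admissible, so \eqref{df} gives $\|e'(t)\|\le K(\|e(t)\|+N^{-1/2})$. All the averages are continuous on $[0,1]$. By Gr\"onwall's lemma, on $\Omega$,
\begin{equation}\label{gronwall}
\sup_{t\in[0,1]}\|e(t)\|\le K\big(\|e(0)\|+N^{-1/2}\big).
\end{equation}

At $t=0$, the variables $\sigma,\xi_1,\dots,\xi_M$ are independent under $\la\,\cdot\,\ra_0$, and $\sigma$ has law $\mu_p$. By \eqref{eq1}, $\nu_0(\tilde M_1)=0$ and $\nu_0(\tilde R_{\ell,\ell'})=-\nu_0(\tilde M_\ell\tilde M_{\ell'})$. The latter is at most $K/N$ in absolute value, by Proposition~\ref{prop:conc}. With $\omega_k=mw_k+\sqrt q\,z_k$, we also have
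\begin{gather*}
\nu_0(Q_{1,2})=\frac1N\sum_{k\le M}\E'(T_\delta u_k)'(\omega_k)^2,\qquad\nu_0(Q_{1,1}-Q_{1,2})=\frac1N\sum_{k\le M}\E'(T_\delta u_k)''(\omega_k),\\
\nu_0(B_1)=\frac1N\sum_{k\le M}w_k\,\E'(T_\delta u_k)'(\omega_k).
\end{gather*}
These are normalized sums of i.i.d.\ variables, whose variances are at most $K$ by Lemma~\ref{lem:scalar}. By \eqref{eq2} the three sums have means $r$, $-a$ and $\lambda$. Therefore
\begin{equation}\label{e0}
\E\|e(0)\|^2I(\Omega)\le K/N,\qquad\text{and}\qquad\|e(0)\|\le K\ \text{ on }\Omega .
\end{equation}

Let $f$ be as in Theorem~\ref{thm:overlap}, so that $\nu_0(f)=\E\la f\ra_p$. By \eqref{df}, \eqref{gronwall} and Proposition~\ref{prop:conc}, on $\Omega$,
\[
\nu_1\big(|f-\E\la f\ra_p|^2\big)\le K\big(\|e(0)\|^2+N^{-1}\big).
\]
By \eqref{e0}, the contribution of $\Omega$ is at most $K/N$. Since $|f-f(0)|\le K(1+\|\vec\sigma\|^2/N)$, Lemma~\ref{lem:mom} gives $\E\la|f-\E\la f\ra_p|^4\ra\le K\E\Lambda^K\Theta^8\le K$. By \eqref{bad} and the Cauchy-Schwarz inequality, $\Omega^c$ also contributes at most $K/N$. The claim on the overlaps follows from their values at $t=0$. This proves Theorem~\ref{thm:overlap} under (S).

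For the free energy, let
\[
F^0=\frac1N\E'\ln Z_0+\frac{a(q+\delta)-r\delta}2 .
\]
This is a constant plus $N^{-1}\sum_k\E'T_\delta u_k(\omega_k)$. Its mean is $F(p)$, and its variance is at most $K/N$ by \eqref{Tgrowth}. On $\Omega$, \eqref{dF} and \eqref{gronwall} give $|\E'F_N-F^0|\le K(\|e(0)\|^2+N^{-1})$. By \eqref{e0}, the first two moments of this quantity on $\Omega$ are at most $K/N$. Lemma~\ref{lem:mom} gives $\E|F_N-F^0|^4\le K$, so by \eqref{bad} the first two moments of $|F_N-F^0|$ on $\Omega^c$ are at most $K/N$. Together with the first claim of Proposition~\ref{prop:conc}, this proves Theorem~\ref{thm:free} under (S).

\subsection{The non-smooth case}
Assume (D), so that $\delta\ge1/K$. Fix $t_0\in(0,1)$ and let $\tau=(1-t_0)\delta$. For $t\le t_0$, replace $u_k$ by $T_\tau u_k$, and replace the coefficient of $\xi$ in \eqref{St} by $\sqrt{(t_0-t)\delta}$. Since $T_{(t_0-t)\delta}T_\tau=T_{(1-t)\delta}$, this changes neither $Z_t$ nor the law of $\sigma$.

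By Lemma~\ref{lem:scalar}, $T_\tau u$ is concave, $|(T_\tau u)'(s)|\le K(1+\Gamma+|s|)$, and (S) holds with a constant depending only on $(d,t_0)$. The variance of the $\xi$-term still decreases at rate $\delta$, and the formulas at $t=0$ are unchanged. So the preceding argument applies on $[0,t_0]$ and gives
\[
\E\big\la|f-\E\la f\ra_p|^2\big\ra_{t_0}+\E\Big|\frac{\ln Z_{t_0}}N-F(p)+(1-t_0)\frac{a(q+\delta)-r\delta}2\Big|^2\le\frac{K(t_0)}N .
\]

Now return to the original variables and work on $\Omega$. By the growth condition, $H_1-H_{t_0}\lesssim N\sqrt{1-t_0}$, with constants independent of $t_0$. The difference $\ln Z_1-\ln Z_{t_0}$ lies between $\la H_1-H_{t_0}\ra_{t_0}$ and $\la H_1-H_{t_0}\ra_1$. The gap between these two averages is the sum of the two relative entropies between the measures at times $t_0$ and $1$. By \eqref{T2}, the $W_2$ distance between these measures is $\lesssim\sqrt N(1-t_0)^{1/4}$.

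Couple the replicas optimally, and let $X$ be the difference between the two values of $f$. The bound on $\nabla f$ shows that $|X|$ has mean at most $K(1-t_0)^{1/4}$. Its third moment is at most $K$, so its second moment is at most $K(1-t_0)^{1/8}$. The event $\Omega^c$ is handled as before. Altogether,
\[
\E\big\la|f-\E\la f\ra_p|^2\big\ra+\E|F_N-F(p)|^2\le\inf_{t_0\in(0,1)}\Big(\frac{K(t_0)}N+K(1-t_0)^{1/8}\Big).
\]
The right side tends to zero, and its square root bounds $|\E F_N-F(p)|$. This completes both proofs. \qed

\section{Proof of Theorems~\ref{thm:reg} and~\ref{thm:lasso}}\label{sec:reg}

\subsection{Proof of Theorem~\ref{thm:reg}}
The statement on $Z(\mathcal D)$ is Theorem~\ref{thm:free}. Let $x^\ell$ be the vector corresponding to $\sigma^\ell$ in (a) or (b), and put $f=(x^1-x^*)\cdot(x^2-x^*)/N$. Then $f/K$ satisfies the hypothesis of Theorem~\ref{thm:overlap}. Since $\la f\ra=\|\hat x-x^*\|^2/N$ and $\E\la f\ra_p=\mathrm{mse}(p)$, the claim follows from Jensen's inequality. \qed

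\subsection{Controlling the posterior covariance}
From now on the hypotheses of Theorem~\ref{thm:lasso} hold. The constants $K$ may depend on $\alpha$, $\psi$, $\Pi_0$ and the laws of $\epsilon_1$ and $X^*$. For $s\in[0,1]$, let $\Pi_s\propto e^{-sx^2/2}\Pi_0$. Let $P_s$ be the posterior for the prior $\Pi_s^{\otimes N}$, with mean $\hat x_s$ and normalizing constant $Z_s(\mathcal D)$.

\begin{lemma}\label{lem:cov}
With probability tending to one, for all $s\in[0,1]$ and all unit vectors $\theta$,
\[
\int\|x\|^2dP_s\le KN\qquad\text{and}\qquad\Var_{P_s}(\theta\cdot x)\le K .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the design.} The singular values of a standard gaussian $M\times j$ matrix with $j\le M$ lie within $\sqrt j+t$ of $\sqrt M$, with probability at least $1-2e^{-t^2/2}$ \cite[Corollary 5.35]{Ver}. Take a union bound over supports. For a small enough $c_0>0$, with probability tending to one, $\|\bar Gx\|\ge\|x\|/K$ for all $x$ with at most $\lceil c_0N\rceil$ nonzero coordinates. We work on the event where, in addition, $\|\bar G\|_{op}\le K$ and $\|y\|\le K\sqrt N$. There, for all $x$ and all index sets $J$ with $|J|\le\lceil c_0N\rceil$,
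\begin{equation}\label{rip}
\|x\|\le K\big(\|\bar Gx\|+\|x_{J^c}\|\big).
\end{equation}
Letting $J$ index the largest coordinates gives $\|x\|\le K(\|\bar Gx\|+N^{-1/2}\|x\|_1)$.

\emph{Step 2: the prior.} It suffices to prove the lemma for $\Pi_0*\mathcal N(0,\tau)$, uniformly in $\tau\in(0,1]$, and to let $\tau\downarrow0$ at fixed $N$. Write this density as $e^{-V}$, with $V$ smooth and convex. Its mean is fixed and its variance lies in $[1/K,K]$. By the usual bounds for log-concave densities on the line \cite{BGVV}, $V(t)\ge|t|/K-K$ and $|\min V|\le K$, and the interval $I_0=\{V\le\min V+1\}$ lies in $[-K,K]$ and has length at least $1/K$. By convexity, $\int_{I_0}V''\ge1/K$.

\emph{Step 3: the second moment.} The measure $P_0$ is proportional to $e^{-\Phi}$, where $\Phi(x)=\sum_iV(x_i)-\sum_k\psi((\bar Gx)_k-y_k)$. Let all coordinates of $x^0$ equal a minimizer of $V$. By convexity and integration by parts,
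\[
\int\Phi\,dP_0\le\Phi(x^0)+\int\nabla\Phi(x)\cdot(x-x^0)\,dP_0=\Phi(x^0)+N\le KN .
\]
Hence $\int(\|x\|_1+\|\bar Gx\|^2)\,dP_0\le KN$, and $\int\|x\|\,dP_0\le K\sqrt N$ by Step 1. Under a log-concave measure the $L^2$ norm of $\|x\|$ is at most a universal multiple of its $L^1$ norm (Borell's lemma \cite{BGVV}). So $\int\|x\|^2dP_0\le K_0N$ for some constant $K_0$. The same bound holds for $P_s$, since the integral decreases in $s$.

\emph{Step 4: a Poincar\'e inequality.} Fix a smooth convex function $\Psi$ that vanishes on $[0,2K_0]$ and has slope one on $[3K_0,\infty)$. Let $\tilde P\propto e^{-N\Psi(\|x\|^2/N)}P_s$. By Markov's inequality, $\tilde P\le2P_s$. Write the density of $\tilde P$ as $\exp(-\sum_iV(x_i)-W(x))$. Then $\|\nabla W(0)\|\le K\sqrt N$ and
\begin{equation}\label{hess}
d^{-1}\bar G^{\mathsf T}\bar G+2I\big(\|x\|^2\ge3K_0N\big)\,\mathrm{Id}\preceq\nabla^2W(x)\preceq K\,\mathrm{Id}.
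\end{equation}
In particular $1/K\le\partial_{ii}W\le K$. Let $x^{(i)}$ be $x$ with its $i$th coordinate set to zero, and let
\[
J(x)=\{i:|\partial_iW(x^{(i)})|>K_1\}.
\]
If $\|x\|^2\le3K_0N$, then $\sum_i\partial_iW(x^{(i)})^2\le2\|\nabla W(x)\|^2+K\|x\|^2\le KN$. We can thus fix $K_1$ so that $|J(x)|\le c_0N$ for all such $x$.

Whether $i\in J(x)$ does not depend on $x_i$. Fix the other coordinates so that $i\notin J(x)$, and let $\varrho$ be the conditional density of $x_i$. It is $K^{-1}$-strongly log-concave. As a function of $x_i$, the difference $W(x)-W(x^{(i)})$ is at least $-K$ everywhere and at most $K$ on $I_0$. So $\varrho\ge1/K$ on $I_0$. We claim that, for $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{1d}
\int\phi^2\varrho\le K\mathcal E,\qquad\text{where }\mathcal E=\int\big(\phi'^2+V''\phi^2\big)\varrho .
\end{equation}
Indeed, $\int_{I_0}V''\ge1/K$ gives $\min_{I_0}\phi^2\le K\mathcal E$. Since $\int_{I_0}\phi'^2\le K\mathcal E$, also $\max_{I_0}\phi^2\le K\mathcal E$. The Poincar\'e inequality gives $\Var_\varrho\phi\le K\mathcal E$. As $\varrho(I_0)\ge1/K$, these bounds imply \eqref{1d}.

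Let $\chi\in C_c^\infty(\R^N)$, and apply \eqref{1d} to $\partial_i\chi$ for each $i$. Bochner's formula \eqref{bochner} for $\tilde P$ gives
\begin{align*}
\int(\mathcal L\chi)^2d\tilde P&\ge\int\Big(\sum_i\big((\partial_{ii}\chi)^2+V''(x_i)(\partial_i\chi)^2\big)+\nabla\chi\cdot\nabla^2W\nabla\chi\Big)d\tilde P\\
&\ge\frac1K\int\Big(\sum_{i\notin J(x)}(\partial_i\chi)^2+\nabla\chi\cdot\nabla^2W\nabla\chi\Big)d\tilde P\ \ge\ \frac1K\int\|\nabla\chi\|^2d\tilde P .
\end{align*}
The last step uses \eqref{hess}, together with \eqref{rip} where $\|x\|^2\le3K_0N$. The second identity in \eqref{bochner} now gives $\Var_{\tilde P}(\theta\cdot x)\le K$.

Since $\tilde P\le2P_s$, the law of $\theta\cdot x$ under $P_s$ gives mass at least $1/4$ to some interval of length $K$. Its density is log-concave and has maximum at least $1/K$. For such a density the standard deviation times the maximum is bounded by a universal constant \cite{BGVV}. So $\Var_{P_s}(\theta\cdot x)\le K$.
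\end{proof}

\subsection{Proof of Theorem~\ref{thm:lasso}}
On the event of Lemma~\ref{lem:cov},
\[
\Big\|\frac{d\hat x_s}{ds}\Big\|^2=\Big\|\Cov_{P_s}\Big(x,\frac{\|x\|^2}2\Big)\Big\|^2\le K\Var_{P_s}\frac{\|x\|^2}2=-K\frac d{ds}\int\frac{\|x\|^2}2dP_s .
\]
Integrate in $s$ and use the Cauchy-Schwarz inequality. Since also $|\frac d{ds}\ln Z_s(\mathcal D)|\le KN$, we obtain
\begin{equation}\label{stab}
\|\hat x_s-\hat x\|^2\le KsN,\qquad|\ln Z_s(\mathcal D)-\ln Z(\mathcal D)|\le KsN .
\end{equation}

For fixed $s>0$, the model (b) with prior $\Pi_s^{\otimes N}$ satisfies Assumptions~\ref{A1} and~\ref{A2} with (S), for a value of $d$ depending on $s$ but not on $N$. Let $p_{N,s}$ be its fixed point. Since the prior is a product, $p_{N,s}$ solves the one-dimensional system with $\Pi_s$, $M/N$ and the empirical law of $x^*$ in place of $\Pi_0$, $\alpha$ and the law of $X^*$. The values of $F$ agree as well.

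We check that this system is stable under limits. In \eqref{Tder}, strong concavity gives $\Var S\le(\delta^{-1}+d^{-1})^{-1}$, where $d$ is the constant in the bounds on $\psi$. Hence $(d+\delta)^{-1}\le-(T_\delta u)''\le d$, and $a$ stays in a compact subset of $(0,\infty)$ as long as $\delta$ is bounded. In the variable $x=\sigma+X^*$, the measure $\mu_p$ is proportional to
\[
\exp\Big((\sqrt r\,h+aX^*)x-\frac{a+s}2x^2\Big)\Pi_0(x).
\]
Its variance is at most $1/a$, its mean is $1/a$-Lipschitz in $\sqrt r\,h+aX^*$, and its log-normalization grows at most quadratically in this variable. So the right sides of \eqref{eq1} and the middle term of $F$ are jointly continuous in $r\ge0$, $a>0$, $s\ge0$ and, for $W_2$, in the law of $X^*$. In particular any limit of $\delta$ is a mean variance, hence positive. The remaining terms are continuous by Lemma~\ref{lem:scalar}. Thus every limit point of a bounded family of solutions solves the limiting system, and $F$ converges along with it.

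By Theorem~\ref{thm:unique}(ii), $p_{N,s}$ is bounded in $N$. By Theorem~\ref{thm:unique}(i), it therefore converges to the unique solution $p_s$ of the one-dimensional system for $\Pi_s$. Let $F_s$ be the corresponding value of the functional. Theorems~\ref{thm:overlap} and~\ref{thm:reg} give, in probability,
\begin{equation}\label{lims}
\frac{\ln Z_s(\mathcal D)}N\to F_s,\qquad\frac{\|\hat x_s-x^*\|^2}N\to q_s,\qquad\int\frac{\|x-x^*\|^2}N\,dP_s\to q_s+\delta_s .
\end{equation}
By Lemma~\ref{lem:cov}, $q_s+\delta_s\le K$ uniformly in $s$. By \eqref{eq2}, $r_s$ and $a_s$ are then bounded as well. Letting $s\downarrow0$ shows that the system for $\Pi_0$ has a solution $p$. It is unique by Theorem~\ref{thm:unique}(i), so $p_s\to p$ and $F_s\to F(p)$. The theorem follows from \eqref{stab} and \eqref{lims}, by letting first $N\to\infty$ and then $s\downarrow0$. \qed

\end{document}
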